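\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\Qlbar}{\overline{\mathbb{Q}}_\ell}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\WB}{\mathrm{WB}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\Tr}{Tr}

\title{Fermat hypersurfaces and the Weil conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Scholl's theorem, which reduces the Riemann
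hypothesis over finite fields to the case of smooth hypersurfaces. The
argument needs no alterations, vanishing cycles or perverse sheaves.
It requires the hypersurface case only for Fermat hypersurfaces, and
so its conclusion is unconditional.
\end{abstract}

\section*{Introduction}

Let $X\subset\bbP^{d+1}$ be a Fermat hypersurface over $\Fq$, of degree
prime to $q$. A few lines with Gauss sums give
$\#X(\F_{q^r})=\#\bbP^d(\F_{q^r})+O(q^{rd/2})$, which is the Riemann
hypothesis for $X$ \cite{Weil}. Scholl \cite[Thm.~3.3]{Scholl} showed
that the Riemann hypothesis for \emph{all} smooth hypersurfaces of
dimension $d$, together with the Riemann hypothesis in lower
dimensions, implies it for every smooth proper scheme of dimension
$d$. Here we give a simpler proof of his theorem (Theorem
\ref{thm:main} below). The proof shows that the Fermat estimate is
enough. Both of Scholl's hypotheses can therefore be dropped, and one
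recovers Deligne's theorem \cite{Weil1,Weil2}.

Scholl's argument uses de Jong's alterations, the Rapoport--Zink
spectral sequence and Deligne's local monodromy theorem. Zhang
\cite{Zhang1} replaced these by a degeneration lemma for perverse
sheaves, Artin's vanishing theorem, the semicontinuity of weights and
Deligne's weak Lefschetz theorem for perverse sheaves. The last of
these is also needed in the recent proof of the main theorem of
\cite{Weil2} which was suggested by Alp\"oge, expanded in a note on
\emph{Hexagon}, and expounded by Zhang in \cite{Zhang2} (the account on
which we rely). That proof allows general coefficients, which ours
does not. We use none of these tools beyond the textbook description
of the cohomology of a smooth projective hypersurface outside the
middle degree. Apart from that, we need only the basic formalism of
$\ell$-adic cohomology.

In outline, the proof runs as follows. We aim at the weak bound that
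$H^i_c(V)$ has weights $\le i+2$, for every $V$, however singular. As
the constant $2$ does not depend on $V$, it disappears when the bound
is applied to the powers $V^k$. By induction on dimension we may take
$V$ to be a hypersurface, and we join it to a Fermat hypersurface by a
pencil. The cohomology of the singular fibres lies between that of the
total space of the pencil and that of the union of the smooth fibres.
The total space is projective space modified along the base locus, so
it is controlled by the induction. The union of the smooth fibres is
controlled by a positivity argument on the base curve.

Several of these ideas are borrowed. Deforming a birational
hypersurface model is the method of \cite{Scholl}, where it is credited
to Ayoub, and our reduction to affine hypersurfaces is as in
\cite{Zhang1}. The positivity argument is a variant of Deligne's form
of Rankin's method \cite[\S3]{Weil1}; it was Katz \cite{Katz} who used
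that method to pass from one explicit smooth hypersurface to all the
others. Removing a bounded error by Cartesian powers goes back to
\cite[\S7]{Weil1}, and is also used in \cite{Zhang2}. What appears to
be new is the use of the total space of the pencil, and the observation
that the error does not grow during the induction. This makes it
unnecessary to compare a singular fibre with nearby fibres, or to
treat the degrees above the middle separately.

\emph{Notations and terminology:} $\F$ is an algebraic closure of
$\F_p$, and $\ell\ne p$ is a prime. Schemes are separated and of finite
type over $\F$, or over a finite subfield when one is specified.
Cohomology is always taken over $\F$, with coefficients $\Qlbar$ unless
a sheaf is indicated. We identify $\Qlbar$ with $\mathbb{C}$ by an
arbitrary isomorphism $\iota$. The geometric Frobenius over $\Fq$ is
written $F_q$. The general results which we use are the excision
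sequence, the Leray spectral sequence, the K\"unneth formula, smooth
and proper base change, Poincar\'e duality, the trace formula and the
weak Lefschetz theorem for smooth hypersurfaces; see \cite{Milne} and
\cite[\S\S1--2]{Weil1}.

\section{Weights and positivity}
\label{sec:weights}

A finite-dimensional space with an action of $F_q$ \emph{has weights
$\le w$} if each eigenvalue $\alpha$ satisfies $\abs\alpha\le q^{w/2}$.
This property passes to subquotients and extensions, and is unaffected
by enlarging $\Fq$. It therefore makes sense for $H^i_c(V)$, for any
scheme $V/\F$, and we may always assume that the finitely many schemes
and morphisms under discussion are defined over $\Fq$.

For $X$ smooth and proper, $\RH(X)$ is the assertion that
$\abs\alpha=q^{i/2}$ for every $i$, every eigenvalue $\alpha$ of $F_q$
on $H^i(X)$ and every choice of $\iota$. As in \cite{Scholl}, $\RH(d)$
means that this is so whenever $\dim X\le d$. For an arbitrary scheme
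$V$ we consider the weak bound
\begin{quote}
  $\WB(V)$: \emph{For every $i$, $H^i_c(V)$ has weights $\le i+2$.}
\end{quote}
It depends only on $V_{\mathrm{red}}$, and it holds for finite schemes
and for projective spaces. We write $\WB(d)$ if it holds for all $V$ of
dimension $\le d$.

\begin{lem}\label{lem:excision}
  Let $Z\subset V$ be closed, and assume $\WB(Z)$. Then $\WB(V)$ and
  $\WB(V\setminus Z)$ are equivalent.
\end{lem}

\begin{proof}
  Use the exact sequence
  \[
  H^{i-1}_c(Z)\to H^i_c(V\setminus Z)\to H^i_c(V)\to H^i_c(Z),
  \]
  whose outer terms have weights $\le i+2$.
\end{proof}

\begin{lem}\label{lem:birational}
  Let $d\ge1$. Assume $\WB(d-1)$, and assume $\WB(V)$ for every
  hypersurface $V\subset\bbA^{d+1}$. Then $\WB(d)$ holds.
\end{lem}

\begin{proof}
  Every integral $\F$-scheme of dimension $d$ is birational to a
  hypersurface in $\bbA^{d+1}$ \cite[I.4.9]{Hart}. So any reduced scheme
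  of dimension $d$, after removal of a closed subset of dimension $<d$,
  becomes a finite disjoint union of dense open subschemes of such
  hypersurfaces. Apply Lemma \ref{lem:excision}, first to the
  hypersurfaces and then to the given scheme.
\end{proof}

The next lemma is the source of the constant $2$. Let
$U\subset\bbA^1_{\Fq}$ be an open subscheme containing $0$, and let
$\calF$ be a lisse $\Qlbar$-sheaf on $U$. Recall that $H^a_c(U,\calF)=0$
unless $a\in\{1,2\}$. Moreover $H^2_c(U,\calF)$ is the space of
coinvariants of $\calF_0(-1)$ under the geometric fundamental group,
where $\calF_0$ is the geometric stalk at $0$. For $t\in U(\F_{q^r})$,
let $a_r(t)$ be the trace of $F_{q^r}$ on the geometric stalk at $t$.

\begin{lem}\label{lem:positivity}
  Suppose that all the $a_r(t)$ are real, and that $\calF_0$ has
  weights $\le w$, where $w\in\mathbb{Z}$. Then $H^*_c(U,\calF)$ has
  weights $\le w+2$.
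\end{lem}

\begin{proof}
  Twisting by the character $F_q\mapsto q^{-w/2}$, we may assume that
  $w=0$. Put $\calG=(\calF\oplus\Qlbar)^{\otimes2}$. Since $\calF$ is a
  direct summand of $\calG$, it is enough to show that the polynomials
  $P_a(T)=\det(1-TF_q\mid H^a_c(U,\calG))$, for $a=1,2$, have no zeros
  in the disc $D=\{\abs T<1/q\}$. For $P_2$ this holds because
  $H^2_c(U,\calG)$ is a quotient of $\calG_0(-1)$, which has weights
  $\le2$. The trace formula for $\calG$ reads
  \[
  \frac{P_1(T)}{P_2(T)}=\exp\lambda(T),\qquad
  \lambda(T)=\sum_{r\ge1}\frac{T^r}{r}
  \sum_{t\in U(\F_{q^r})}\bigl(a_r(t)+1\bigr)^2 .
  \]
  The left side is holomorphic on $D$, so the power series
  $\exp\lambda$ converges there. The coefficients of $\lambda$ are
  non-negative, hence are bounded by those of
  $\exp\lambda=1+\lambda+\lambda^2/2+\cdots$. So $\lambda$ converges on
  $D$ as well, and $P_1=P_2\exp\lambda$ has no zero in $D$.
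\end{proof}

\section{Smooth hypersurfaces}
\label{sec:smooth}

Let $d\ge1$, and let $X\subset\bbP^{d+1}$ be a smooth hypersurface over
a finite field $\F_Q$. By weak Lefschetz and Poincar\'e duality there
are Frobenius-equivariant isomorphisms $H^i(X)\simeq H^i(\bbP^d)$ for
all $i\ne d$. The trace formula therefore gives
\begin{equation}\label{eq:count}
  \Tr(F_Q\mid H^d(X))=\Tr(F_Q\mid H^d(\bbP^d))
  +(-1)^d\bigl(\#X(\F_Q)-\#\bbP^d(\F_Q)\bigr).
\end{equation}
In particular, the trace of $F_Q$ on each $H^i(X)$ is an integer. The
following computation is classical \cite{Weil}.

\begin{lem}\label{lem:fermat}
  Let $X$ be the Fermat hypersurface $x_0^m+\dots+x_{d+1}^m=0$, where
  $p\nmid m$. Then $H^i(X)$ has weights $\le i$ for every $i$.
\end{lem}

\begin{proof}
  Only $i=d$ is in question. Let $Q=q^r$, let $\psi$ be a nontrivial
  additive character of $\F_Q$, and put $S(a)=\sum_{x\in\F_Q}\psi(ax^m)$.
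  For $a\ne0$ we have $S(a)=\sum_\chi\sum_{y\ne0}\chi(y)\psi(ay)$, where
  $\chi$ runs over the nontrivial characters of $\F_Q^\times$ with
  $\chi^m=1$. Each inner sum is a Gauss sum, so
  $\abs{S(a)}\le(m-1)Q^{1/2}$. The equation of $X$ has
  $Q^{d+1}+Q^{-1}\sum_{a\ne0}S(a)^{d+2}$ solutions in $\F_Q^{d+2}$,
  whence
  \[
  \abs{\#X(\F_Q)-\#\bbP^d(\F_Q)}
  =\frac{1}{Q(Q-1)}\Bigl|\sum_{a\ne0}S(a)^{d+2}\Bigr|
  \le(m-1)^{d+2}Q^{d/2}.
  \]
  By \eqref{eq:count}, the eigenvalues $\alpha_j$ of $F_q$ on $H^d(X)$
  satisfy $\sum_j\alpha_j^r=O(q^{rd/2})$. Thus
  $\sum_j(1-\alpha_jT)^{-1}$ has no pole in $\abs T<q^{-d/2}$, and so
  $\abs{\alpha_j}\le q^{d/2}$.
\end{proof}

\begin{prop}\label{prop:family}
  Let $U\subset\bbA^1_{\Fq}$ be an open subscheme containing $0$. Let
  $\pi\colon\calY\to U$ be a smooth family of hypersurfaces in
  $\bbP^{d+1}$, whose fibre at $0$ is a Fermat hypersurface of degree
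  prime to $p$. Then $H^{i+1}_c(\calY)$ has weights $\le i+2$ for every
  $i$.
\end{prop}

\begin{proof}
  By smooth and proper base change, $\calF^b=R^b\pi_*\Qlbar$ is lisse,
  with stalks $H^b(\calY_t)$. We have seen that its Frobenius traces are
  integers and that its stalk at $0$ has weights $\le b$. By Lemma
  \ref{lem:positivity}, $H^*_c(U,\calF^b)$ has weights $\le b+2$. The
  only terms of the Leray spectral sequence which contribute to
  $H^{i+1}_c(\calY)$ are $H^1_c(U,\calF^i)$ and $H^2_c(U,\calF^{i-1})$,
  and both have weights $\le i+2$.
\end{proof}

\section{Deformation to a Fermat hypersurface}
\label{sec:deformation}

\begin{prop}\label{prop:weak}
  $\WB(d)$ holds for every $d$.
\end{prop}

\begin{proof}
  The case $d=0$ is clear, so let $d\ge1$ and assume $\WB(d-1)$. By
  Lemma \ref{lem:birational} it suffices to prove $\WB(V)$ when
  $V\subset\bbA^{d+1}$ is defined by a nonconstant polynomial $f$.
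  Choose $m>\deg f$ prime to $p$, and consider the forms of degree $m$
  \[
  g=x_0^m+\dots+x_{d+1}^m,\qquad
  h=x_0^m\,f(x_1/x_0,\dots,x_{d+1}/x_0).
  \]
  The form $g$ is irreducible, as it defines a smooth hypersurface of
  positive dimension. It is not proportional to $h$, which is divisible
  by $x_0$. Hence $B=\{g=h=0\}\subset\bbP^{d+1}$ has dimension $d-1$,
  and $\WB(B)$ holds. Let
  \[
  Y=\{(x,(u:v))\mid ug(x)+vh(x)=0\}\subset\bbP^{d+1}\times\bbP^1,
  \]
  and write $Y_t$ for its fibre over $t=v/u$.

  We first prove $\WB(Y)$. The scheme $Y$ contains $B\times\bbP^1$ as a
  closed subscheme, and the complement projects isomorphically onto
  $\bbP^{d+1}\setminus B$. The weak bound holds for $B\times\bbP^1$,
  because
  \[
  H^i(B\times\bbP^1)=H^i(B)\oplus H^{i-2}(B)(-1),
  \]
  and it holds for $\bbP^{d+1}\setminus B$ by Lemma \ref{lem:excision}.
  A second application of that lemma gives $\WB(Y)$.

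  Now let $U\subset\bbA^1$ be the set of $t$ for which $g+th$ has no
  zero in $\bbP^{d+1}$ in common with all its partial derivatives. It
  is open and contains $0$. By the Jacobian criterion, the part $\calY$
  of $Y$ lying over $U$ is smooth over $U$, so Proposition
  \ref{prop:family} applies to it. The complement of $\calY$ in $Y$ is
  a finite disjoint union of fibres, and we have an exact sequence
  \[
  H^i(Y)\longrightarrow\bigoplus_{t\in\bbP^1\setminus U}H^i(Y_t)
  \longrightarrow H^{i+1}_c(\calY).
  \]
  Both outer terms have weights $\le i+2$. Therefore $\WB(Y_\infty)$
  holds. Finally, $Y_\infty=\{h=0\}$ contains $V$ as an open subscheme,
  with complement the hyperplane $\{x_0=0\}\simeq\bbP^d$. Lemma
  \ref{lem:excision} gives $\WB(V)$.
\end{proof}

\begin{thm}\label{thm:main}
  For every scheme $V/\F$ and every $i$, $H^i_c(V)$ has weights $\le i$;
  and $\RH(d)$ holds for every $d$. In particular, $\RH(d)$ holds under
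  the hypotheses of \textup{\cite[Thm.~3.3]{Scholl}}, namely $\RH(d-1)$
  and the Riemann hypothesis for smooth hypersurfaces in
  $\bbP^{d+1}_{\F}$.
\end{thm}

\begin{proof}
  Let $\alpha$ be an eigenvalue of $F_q$ on $H^i_c(V)$. By the
  K\"unneth formula, $\alpha^k$ is an eigenvalue on $H^{ki}_c(V^k)$ for
  every $k\ge1$. Proposition \ref{prop:weak} gives
  $\abs\alpha^k\le q^{(ki+2)/2}$, and letting $k\to\infty$ we get
  $\abs\alpha\le q^{i/2}$.

  Suppose now that $V$ is smooth and proper. We may assume it is
  connected, say of dimension $n$. By Poincar\'e duality $q^n/\alpha$ is
  an eigenvalue on $H^{2n-i}(V)$, so $\abs{q^n/\alpha}\le q^{n-i/2}$.
  Hence $\abs\alpha=q^{i/2}$. Since $\iota$ was arbitrary, $\RH(V)$
  holds.
\end{proof}

\begin{rem}
  If the Riemann hypothesis is granted for smooth hypersurfaces of
  every dimension, the reduction is shorter still. In Proposition
  \ref{prop:family} all stalks of $\calF^b$ then have weights $\le b$.
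  So in Lemma \ref{lem:positivity}, with $w=0$, one can work with
  $\calF$ itself, the convergence of the logarithm of its $L$-function
  on $D$ coming from the trivial bound $\sum_t\abs{a_r(t)}=O(q^r)$. No
  positivity, Gauss sums or Lefschetz theorem are then required. The
  powers $V^k$ do, however, involve hypersurfaces of unbounded
  dimension. We have proved Proposition \ref{prop:family}
  unconditionally in order to obtain Scholl's theorem in its original
  form, where hypersurfaces of dimension $>d$ are not part of the
  hypothesis.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Weil1} P. Deligne, \emph{La conjecture de Weil. I}.
  Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{Weil2} P. Deligne, \emph{La conjecture de Weil. II}.
  Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{Hart} R. Hartshorne, \emph{Algebraic Geometry}.
  Graduate Texts in Mathematics \textbf{52}, Springer, 1977.

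\bibitem{Katz} N. M. Katz, \emph{A note on Riemann hypothesis for curves
  and hypersurfaces over finite fields}.
  Int. Math. Res. Not. (2015), no.~9, 2328--2341.

\bibitem{Milne} J. S. Milne, \emph{\'Etale Cohomology}.
  Princeton University Press, 1980.

\bibitem{Scholl} A. J. Scholl, \emph{Hypersurfaces and the Weil
  conjectures}. arXiv:0912.2073 (2009).

\bibitem{Weil} A. Weil, \emph{Numbers of solutions of equations in
  finite fields}. Bull. Amer. Math. Soc. \textbf{55} (1949), 497--508.

\bibitem{Zhang1} D. Zhang, \emph{Weil conjectures and affine
  hypersurfaces}. arXiv:2601.20187 (2026).

\bibitem{Zhang2} D. Zhang, \emph{On an elementary proof of Weil II}.
  arXiv:2611.30749 (2026). An exposition of \emph{Hexagon} note
  2611.00789v1.

\end{thebibliography}

\end{document}
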